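\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exam}[thm]{Example}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}

\title{Hankel determinants of Sturmian sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(x_i)_{i\geq 0}$ be a Sturmian sequence with values $a,b$, of arbitrary slope $\alpha$ and intercept $\rho$. We evaluate the Hankel determinants $\HH(m,n)=\det[x_{m+i+j}]_{0\leq i,j<n}$ for all $m$ and $n$. Each of them is either $0$ or
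$$
\pm(b-a)^{n-1}\bigl((q-p)a+pb\bigr),
$$
where $p/q$ is a convergent or an intermediate fraction of $\alpha$. The zero set, the fraction and the sign are all given explicitly. This extends to every Sturmian sequence the evaluations found for particular substitutive sequences by Kamae, Tamura and Wen, by Tamura, and by Song and Wu.

We also study sequences whose $i$th term depends only on $\lfloor i\alpha+\rho\rfloor \bmod N$, and show that their Hankel determinants vanish on long intervals. From the underlying linear relations we deduce that an irrational number with such a sequence of digits has irrationality exponent at least $2+\varepsilon_N$, where $\varepsilon_N>0$ depends only on $N$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To a sequence $(x_i)_{i\geq 0}$ and integers $m\geq 0$, $n\geq 1$ one attaches the \emph{Hankel matrix} and the \emph{Hankel determinant}
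$$
H(m,n)=\bigl[x_{m+i+j}\bigr]_{0\leq i,j<n},\qquad \HH(m,n)=\det H(m,n).
$$
The zeros of the array $\HH(m,n)$ record the linear recurrences satisfied by blocks of the sequence. They therefore determine the shape of the Pad\'e table of its generating function, which explains their role in Diophantine approximation. Allouche, Peyri\`ere, Wen and Wen \cite{APWW} proved that $\HH(0,n)\neq 0$ for the $\pm1$ Thue--Morse sequence, and Bugeaud \cite{B} used this to show that the Thue--Morse constant has irrationality exponent $2$. Adiceam, Nesharim and Lunnon \cite{ANL} disproved the $t$-adic Littlewood conjecture in characteristic $3$ by describing the whole array, modulo $3$, for the paperfolding sequence. As they point out, such a complete description is available for very few aperiodic sequences.

The aperiodic sequences of least complexity are the \emph{Sturmian sequences}, which have exactly $n+1$ factors of each length $n$. Kamae, Tamura and Wen \cite{KTW} computed all the determinants $\HH(m,n)$ for the best known of them, the Fibonacci word. Tamura \cite{T} did the same for the fixed points of the substitutions $a\mapsto a^kb$, $b\mapsto a$. More recently, Song and Wu \cite{SW} drew attention to how little is known beyond these examples, and treated the fixed point of $1\mapsto 101$, $0\mapsto 1$. All these sequences are generated by substitutions and have quadratic slopes.

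A related line of work concerns matrices formed by \emph{all} factors of a given length. O'Bryant \cite{OB} connected the simplex spanned by the factors of length $n$ of a Sturmian sequence with the permutation that orders the fractional parts $\{\alpha\},\ldots,\{n\alpha\}$. Reutenauer and Shallit \cite{RS} evaluated the determinants of Christoffel matrices, as well as the maximal minors of the $(n+1)\times n$ matrix of these factors.

\subsection{The present work}

The results of \cite{KTW,T,SW} leave the following problem open.

\begin{prob}\label{prob:main}
Evaluate the determinants $\HH(m,n)$ for an arbitrary Sturmian sequence.
\end{prob}

Our main result, Theorem \ref{thm:main}, solves this problem for every slope, every intercept and every choice of the two values $a,b$. Its shape is as follows. Let $p/q$ and $p'/q'$ be the neighbors of the slope $\alpha$ in the Farey sequence of order $n$, labeled so that $|q\alpha-p|<|q'\alpha-p'|$. Then $\HH(m,n)$ is $0$ or one of
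$$
\pm(b-a)^{n-1}\bigl((q-p)a+pb\bigr),\qquad \pm(b-a)^{n-1}\bigl((q'-p')a+p'b\bigr).
$$
If $n$ is not one of $q$, $q'$, $q+q'-1$, then the determinant is a nonzero polynomial in $a,b$ precisely when one of the numbers $(m+n-1)\alpha+\rho$ and $(m+n)\alpha+\rho$ lies within $|q\alpha-p|$ of an integer. Here $\rho$ is the intercept. The theorem also covers the three remaining orders and gives all the signs.

The proof uses no substitutions or numeration systems. We represent the rows and the columns of $H(m,n)$ by points of a circle. The column points cut the circle into $n+1$ arcs, and the determinant depends only on the order in which the row points visit these arcs. This first step (Proposition \ref{prop:perm}) is a version of the computation of minors in \cite{RS}, with a sign convention suited to our purpose. We then list all the ways in which $n$ consecutive points of an orbit can fall into distinct arcs.

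The same picture is useful for the sequences
\begin{equation}\label{eq:v}
v_i=\varphi\bigl(\lfloor i\alpha+\rho\rfloor\bigr),
\end{equation}
where $\varphi\colon\Z\to\Z$ has period $N$. These are the codings of irrational rotations by half-open intervals with rational endpoints. Recall that the \emph{irrationality exponent} $\mu(\xi)$ of an irrational number $\xi$ is the supremum of all $\mu$ such that $|\xi-P/Q|<Q^{-\mu}$ for infinitely many fractions $P/Q$. In Theorem \ref{thm:exponent} we show that the Hankel determinants of \eqref{eq:v} vanish on long intervals, and that
$$
\mu(\xi)\geq 2+\varepsilon_N
$$
whenever $\varphi$ is nonconstant and \eqref{eq:v} is the sequence of digits of $\xi$ in an integer base.

The inequality $\mu(\xi)>2$ was obtained by Adamczewski \cite{A} for quasi-Sturmian digits, and by Bugeaud and Kim \cite{BK} for all digit sequences of sufficiently low complexity. Bugeaud, Kaneko and Kim \cite{BKK} showed that it holds as soon as the number of factors of length $n$ is eventually at most $Cn$ with $C<4/3$. These results come from long repetitions in the digits. They do not cover \eqref{eq:v}, which has $Nn$ factors of length $n$ when $\varphi$ takes $N$ different values. When $\alpha$ has small partial quotients, our approximations come instead from an arc that contains more column points than row points.

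Section \ref{sec:notation} fixes the notation. Section \ref{sec:formulas} contains the solution of Problem \ref{prob:main} and some examples. In Section \ref{sec:vanishing} we count the nonzero determinants and then turn to the sequences \eqref{eq:v}. Some open questions are gathered in Section \ref{sec:questions}.

\section{Notation and conventions}\label{sec:notation}

We write $\{y\}$ for the fractional part of $y$ and $\|y\|$ for its distance to $\Z$. For a statement $P$, the symbol $[P]$ is $1$ if $P$ holds and $0$ otherwise. If the list $(j_0,\ldots,j_n)$ is a permutation of $(0,\ldots,n)$, then $\sgn(j_0,\ldots,j_n)$ is its sign.

Let $\alpha=[d_0;d_1,d_2,\ldots]$ be irrational, with convergents $p_k/q_k$. We put $p_{-1}=1$, $q_{-1}=0$ and $\delta_k=(-1)^k(q_k\alpha-p_k)>0$. For $k\geq0$ we have the classical relations
\begin{equation}\label{eq:cf}
\begin{gathered}
p_{k-1}q_k-p_kq_{k-1}=(-1)^k,\qquad \delta_{k+1}=\delta_{k-1}-d_{k+1}\delta_k,\\
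\frac{1}{q_k+q_{k+1}}<\delta_k<\frac{1}{q_{k+1}},
\end{gathered}
\end{equation}
and $\|j\alpha\|\geq\delta_k$ for $1\leq j<q_{k+1}$; see \cite{K}. We use the last inequality in the following form.
\begin{itemize}
\item[(S)] If $i\neq i'$ and the points $y+i\alpha$, $y+i'\alpha$ lie modulo $1$ in the same half-open interval of length at most $\delta_k$, then $|i-i'|\geq q_{k+1}$.
\end{itemize}

For $0<\alpha<1$, the Sturmian sequence with slope $\alpha$, intercept $\rho$ and values $a,b$ is given by
\begin{equation}\label{eq:x}
x_i=a+(b-a)\bigl(\lfloor(i+1)\alpha+\rho\rfloor-\lfloor i\alpha+\rho\rfloor\bigr).
\end{equation}
Every Sturmian sequence has this form, possibly with ceilings in place of floors \cite[Chapter 2]{L}. From now on, $H(m,n)$ and $\HH(m,n)$ refer to \eqref{eq:x}, and we adopt two conventions for this sequence.
\begin{itemize}
\item The values $a,b$ are indeterminates, unless stated otherwise. Our formulas can thus be specialized to any commutative ring.
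\item We assume that $\rho\notin\Z+\alpha\Z$. This loses nothing, because any given finite block is unchanged when $\rho$ is slightly increased, and ceilings can be replaced with floors after $\rho$ is slightly decreased.
\end{itemize}

Given $n\geq1$, let $k\geq 0$ satisfy $q_k\leq n<q_{k+1}$. Put $r=\lfloor(n-q_{k-1})/q_k\rfloor$, so that $0\leq r<d_{k+1}$, and define
\begin{align*}
p&=p_k, & p'&=p_{k-1}+rp_k,\\
q&=q_k, & q'&=q_{k-1}+rq_k,\\
\eta&=\delta_k, & \eta'&=\delta_{k-1}-r\delta_k,\\
W&=(q-p)a+pb, & W'&=(q'-p')a+p'b.
\end{align*}
Given also $m\geq0$, we put
$$
c=(-1)^k(b-a),\qquad u_i=\bigl\{(-1)^k\bigl((m+i)\alpha+\rho\bigr)\bigr\}\quad(i\in\Z),
$$
and let $J$ be the index of the smallest of the numbers $u_0,u_1,\ldots,u_n$. No $u_i$ belongs to $\Z+\alpha\Z$, so cases of equality never occur in the conditions on $u_i$ below.

\section{Formulas for the determinants $\HH(m,n)$}\label{sec:formulas}

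In this section $m$ and $n$ are fixed. If $k$ is even, then the definitions and \eqref{eq:cf} give
\begin{equation}\label{eq:standing}
\begin{gathered}
1\leq q,q'\leq n<q+q',\qquad p'q-pq'=1,\\
0<\eta=q\alpha-p<\eta'=p'-q'\alpha,\\
c=b-a,\qquad u_i=\{(m+i)\alpha+\rho\}.
\end{gathered}
\end{equation}
If $k$ is odd, we replace $(\alpha,\rho,a,b,p,p')$ with $(1-\alpha,-\rho,b,a,q-p,q'-p')$. Since
$$
\lfloor i(1-\alpha)-\rho\rfloor=i-1-\lfloor i\alpha+\rho\rfloor,
$$
the sequence \eqref{eq:x} does not change. Neither do $W$ and $W'$, and \eqref{eq:standing} now holds with the original $q,q',\eta,\eta',c,u_i$. The proofs in this section use only \eqref{eq:standing}, so they cover both parities.

\subsection{Reduction to a permutation}

Put $t=n-q'$, so that $0\leq t<q\leq n$. For $0\leq j\leq n$ let $z_j=\{-j\alpha\}$ and
$$
(\ell_j,\lambda_j)=\begin{cases}
(\eta',\,W') &\text{if } 0\leq j\leq t,\\
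(\eta+\eta',\,W'-W) &\text{if } t<j<q,\\
(\eta,\,-W) &\text{if } q\leq j\leq n.
\end{cases}
$$
We need the three-distance theorem \cite{S} in the following form.

\begin{lem}\label{lem:three}
The intervals $I_j=[z_j,z_j+\ell_j)$, $0\leq j\leq n$, form a partition of $[0,1)$.
\end{lem}

\begin{proof}
Let $\tau(j)$ be $j+q'$, $j+q'-q$ or $j-q$ in the three respective ranges of $j$. Then $\tau$ permutes $\{0,\ldots,n\}$ and $z_{\tau(j)}\equiv z_j+\ell_j\pmod 1$. Hence the sum of the $\ell_j$ over any cycle of $\tau$ is a positive integer. As $\sum_j\ell_j=q\eta'+q'\eta=1$, there is only one cycle. Following it from $z_0=0$, we pass through the intervals $I_j$ one after another and end at $1$.
\end{proof}

For $i\in\Z$ let $J_i$ be the index such that $u_i\in I_{J_i}$. Since $u_i-z_j\equiv u_{i+j}\pmod1$, we have
\begin{equation}\label{eq:Ji}
J_i=j\iff u_{i+j}<\ell_j\iff u_{i+j}=\min(u_i,\ldots,u_{i+n}).
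\end{equation}
In particular, $J_0=J$.

\begin{prop}\label{prop:perm}
If two of the indices $J_0,\ldots,J_{n-1}$ coincide, then $H(m,n)$ has two equal rows. Otherwise, let $\nu$ be the remaining element of $\{0,\ldots,n\}$. Then
$$
\HH(m,n)=\sgn(\nu,J_0,\ldots,J_{n-1})\,c^{n-1}\lambda_\nu.
$$
\end{prop}

\begin{proof}
Put $w_l=la+c\lceil l\alpha\rceil$. For $1\leq l\leq n$ we have $l\alpha=\lceil l\alpha\rceil-z_l$, and thus
$$
x_{m+i}+\cdots+x_{m+i+l-1}=la+c\lfloor u_i+l\alpha\rfloor=w_l-c\,[u_i<z_l].
$$
Replacing the columns of $H(m,n)$ with their partial sums is an invertible operation that preserves the determinant. It yields the matrix with rows $R_{J_0},\ldots,R_{J_{n-1}}$, where
$$
R_j=\bigl(w_l-c\,[z_j<z_l]\bigr)_{1\leq l\leq n}.
$$
This proves the first claim.

Let $B$ be the square matrix of size $n+1$ with rows $(1,R_j)$, $0\leq j\leq n$, and index its columns from $0$. After adding $c-w_l$ times column $0$ to column $l$, for each $l\geq1$, we see that
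$$
\det B=c^n\det\bigl([z_j\geq z_l]\bigr)_{0\leq j,l\leq n}=c^n.
$$
Indeed, the last matrix becomes unitriangular when its rows and columns are both sorted by increasing $z_j$.

Next, let $\Lambda\colon\Z+\alpha\Z\to\Z[a,b]$ be the additive map with $\Lambda(1)=c$ and $\Lambda(\alpha)=-a$. Then $\Lambda(z_l)=w_l$ and $\Lambda(\ell_j)=\lambda_j$. By Lemma \ref{lem:three},
$$
\sum_j\ell_j=1,\qquad \sum_j\ell_j\,[z_j<z_l]=z_l.
$$
Applying $\Lambda$, we get $\sum_j\lambda_j=c$ and $\sum_j\lambda_j[z_j<z_l]=w_l$. Therefore
\begin{equation}\label{eq:relation}
(\lambda_0,\ldots,\lambda_n)B=(c,0,\ldots,0).
\end{equation}
Multiply this on the right by the adjugate of $B$ and compare the $\nu$th entries. We obtain
$$
c^n\lambda_\nu=(-1)^\nu c\,\det(R_0,\ldots,R_{\nu-1},R_{\nu+1},\ldots,R_n).
$$
Here $(-1)^\nu=\sgn(\nu,0,\ldots,\nu-1,\nu+1,\ldots,n)$. It remains to cancel $c$ and to permute the rows.
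\end{proof}

\subsection{Recurrence relations}

To use Proposition \ref{prop:perm}, we need to know how $J_i$ changes with $i$. Let $\theta_i=u_i-z_{J_i}$ be the position of $u_i$ inside its interval. Note that $\theta_0=u_J$.

\begin{lem}\label{lem:steps}
We have $(J_{i+1},\theta_{i+1})=(J_i-1,\theta_i)$, except in the following cases, which we call \emph{jumps}.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $J_i=0$, and either $t<q-1$ or $\theta_i+\eta<\eta'$, then
$$(J_{i+1},\theta_{i+1})=(q-1,\theta_i+\eta).$$
\item If $J_i=0$, $t=q-1$ and $\theta_i+\eta>\eta'$, then
$$(J_{i+1},\theta_{i+1})=(n,\theta_i+\eta-\eta').$$
\item If $J_i=t+1$, $t<q-1$ and $\theta_i>\eta'$, then
$$(J_{i+1},\theta_{i+1})=(n,\theta_i-\eta').$$
\end{enumerate}
\end{lem}

\begin{proof}
All congruences are modulo $1$. We have $z_t+\eta'\equiv z_n$, so on the circle $I_t$ is followed by $I_n$, which has length $\eta$.

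Let $J_i=j\geq1$. Then $u_{i+1}\equiv z_{j-1}+\theta_i$ with $\theta_i<\ell_j$. Since $\eta<\eta'$, we have $\ell_j\leq\ell_{j-1}$ unless $j=t+1<q$. In that case $\theta_i<\eta+\eta'$, and $u_{i+1}$ lies in $I_t$ or in $I_n$ according as $\theta_i<\eta'$ or $\theta_i>\eta'$.

Let $J_i=0$. Then $u_{i+1}\equiv\alpha+\theta_i\equiv z_{q-1}+\theta_i+\eta$, with $\theta_i+\eta<\eta+\eta'$. If $t<q-1$, this point lies in $I_{q-1}$. If $t=q-1$, it lies in $I_{q-1}$ or in $I_n$ according as $\theta_i+\eta<\eta'$ or $\theta_i+\eta>\eta'$.
\end{proof}

\subsection{Explicit formulas}

We can now solve Problem \ref{prob:main}. The notation is that of Section \ref{sec:notation}.

\begin{thm}\label{thm:main}
For all $m\geq0$ and $n\geq1$ we have
$$
\HH(m,n)=(-1)^{\frac{n(n-1)}{2}}\,c^{n-1}\,V,
$$
where $V$ is given as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u_{n-1}<\eta$ or $u_n>1-\eta$, then $V=(-1)^{n-1}W$.
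\item If $u_n<\eta$ or $u_{n-1}>1-\eta$, then $V=W'$.
\item If $n=q$ and $u_n,\ldots,u_{2n-1}>\eta$, then $V=(-1)^{(n-1)J}W$.
\item If $n=q'$ and $u_0,\ldots,u_{n-1}>\eta'$, then $V=(-1)^{(n-1)J}W'$.
\item If $n=q+q'-1$, $J\leq n-2$ and $u_J>\eta'-\eta$, then
$$
V=(-1)^{n(J+1)}\cdot\begin{cases}W'&\text{if } J<q-1,\\ -W&\text{if } J\geq q-1.\end{cases}
$$
\end{enumerate}
These cases may overlap. If none of them applies, then $H(m,n)$ has two equal rows and $V=0$.
\end{thm}

\begin{proof}
Put $\sigma=(-1)^{n(n-1)/2}=\sgn(0,n,n-1,\ldots,1)$. In lists of indices, $j\searrow j'$ stands for $j,j-1,\ldots,j'$, and is empty if $j<j'$. By Proposition \ref{prop:perm}, whenever $J_0,\ldots,J_{n-1}$ are distinct,
\begin{equation}\label{eq:V}
V=\sigma\sgn(\nu,J_0,\ldots,J_{n-1})\,\lambda_\nu.
\end{equation}

We start with (a) and (b). If $u_{i+n}<\eta$, then $J_i=n$ by \eqref{eq:Ji}, and $\theta_i<\eta<\eta'$. So Lemma \ref{lem:steps} gives
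\begin{equation}\label{eq:list1}
(J_i,\ldots,J_{i+n})=(n\searrow0).
\end{equation}
This permutation has sign $(-1)^n\sigma$.

If $u_{i+n}>1-\eta$, then $u_{i+t}\equiv u_{i+n}+\eta'\pmod 1$ lies in $(\eta'-\eta,\eta')$. Hence $J_i=t$ and $\theta_i+\eta>\eta'$. Using the jumps (A) and (C) if $t<q-1$, or the jump (B) if $t=q-1$, we get
\begin{equation}\label{eq:list2}
(J_i,\ldots,J_{i+n})=(t\searrow0,\ q-1\searrow t+1,\ n\searrow q).
\end{equation}
The three blocks have lengths $q-s$, $s$, $q'-s$, where $s=q+q'-n-1$. A pair of entries forms an inversion exactly when both lie in the same block. The number of the other pairs is
$$
qq'-s^2\equiv(q+1)(q'+1)+n\equiv n\pmod2,
$$
because $q$ and $q'$ are coprime. Thus \eqref{eq:list2} has sign $(-1)^{n(n+1)/2-n}=\sigma$.

Now take $i=-1$ or $i=0$ in \eqref{eq:list1} and \eqref{eq:list2}. For $i=-1$ the index $\nu$ is the first entry of the list. For $i=0$ it is the last one, and moving it to the front multiplies the sign by $(-1)^n$. By \eqref{eq:V} we obtain the following values, which prove (a) and (b):
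\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 & u_{n-1}<\eta & u_n>1-\eta & u_n<\eta & u_{n-1}>1-\eta\\ \hline
\nu & n & q & 0 & t\\
V & (-1)^{n-1}W & (-1)^{n-1}W & W' & W'
\end{array}
\end{equation}

In case (c), condition \eqref{eq:Ji} shows that none of $J_0,\ldots,J_{n-1}$ equals $n$. The only possible jump is then (A), from $0$ to $n-1$. So $\nu=n$ and
$$
(J_0,\ldots,J_{n-1})=(J\searrow0,\ n-1\searrow J+1).
$$
This list arises from $(n-1\searrow0)$ by $J+1$ cyclic shifts. Therefore
$$
V=(-1)^{(n-1)(J+1)}(-1)^n\lambda_n=(-1)^{(n-1)J}W.
$$

In case (d) we have $t=0$, and none of $J_0,\ldots,J_{n-1}$ equals $0$. The only possible jump is (C), from $1$ to $n$. So $\nu=0$ and the list is $(J\searrow1,\ n\searrow J+1)$. It arises from $(n\searrow1)$ by $J$ cyclic shifts, which gives $V=(-1)^{(n-1)J}W'$.

In case (e) we have $t=q-1$. The indices decrease from $J$ to $0$ with $\theta_i=u_J$, and then the jump (B) occurs. Hence
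$$
(\nu,J_0,\ldots,J_{n-1})=(J+1\searrow0,\ n\searrow J+2).
$$
This arises from $(0,\ n\searrow1)$ by $J+1$ cyclic shifts, so $V=(-1)^{n(J+1)}\lambda_{J+1}$, as required.

It remains to prove that if $J_0,\ldots,J_{n-1}$ are distinct, then one of (a)--(e) applies. In such a list, at most one jump starts from $0$ and at most one from $t+1$. Moreover, (B) and (C) require different values of $t$. This leaves five possibilities.
\begin{enumerate}[label=(\roman*)]
\item \emph{There is no jump.} The list is $(n\searrow1)$ or $(n-1\searrow0)$. The first one gives $u_n<\eta$, which is (b). The second one gives $u_{n-1}<\ell_{n-1}=\eta$ if $n>q$, which is (a). If $n=q$, it avoids $n$, which is (c).
\item \emph{The only jump is \textup{(A)}.} Then $J<q-1$, since otherwise $q-1$ would appear twice. All $n$ entries are thus smaller than $q$. Hence $n=q$ and we are in case (c).
\item \emph{The only jump is \textup{(B)}.} Then $t=q-1$, $J\leq n-2$ and $u_J+\eta>\eta'$. This is (e).
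\item \emph{The first jump is \textup{(C)}.} Then $J>t$, and the descent from $n$ that follows the jump must stop before reaching $J$. So there is no further jump, and all $n$ entries exceed $t$. Hence $t=0$ and we are in case (d).
\item \emph{The jump \textup{(A)} is followed by \textup{(C)}.} The list has the form
$$(J\searrow0,\ q-1\searrow t+1,\ n\searrow j),$$
where $J\leq t$ and $j\geq q$. As only one index is missing, $J$ is $t$ or $t-1$. The jump (C) requires $u_J+\eta>\eta'$, while $u_J<\ell_J=\eta'$. Therefore $u_{J+q'}>1-\eta$, where $J+q'$ is $n$ or $n-1$. This is (a) or (b).
\end{enumerate}
In all other cases two of the indices coincide, and Proposition \ref{prop:perm} gives two equal rows.
\end{proof}

\subsection{Special cases}

Since $W$ and $W'$ are nonzero polynomials, the matrix $H(m,n)$ is singular over $\Z[a,b]$ only when it has two equal rows. For the values $a=0$, $b=1$ we get
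$$
|\HH(m,n)|\in\{0,p,p'\}.
$$

\begin{exam}
The Fibonacci word $abaababa\cdots$ corresponds to $\alpha=\rho=(3-\sqrt5)/2$, where $\rho$ is to be increased slightly. Here $p_k=F_k$ and $q_k=F_{k+2}$ are Fibonacci numbers. For $k\geq1$ and $F_{k+2}\leq n<F_{k+3}$ we have $r=0$, so
$$
W=F_{k+1}a+F_kb,\qquad W'=F_ka+F_{k-1}b.
$$
This is the case studied in \cite{KTW}. For instance, if $m=0$ and $n=4$, then $q=3$, $q'=2$, $J=2$ and $u_2\approx0.146>\eta'-\eta\approx0.090$. Part (e) gives $\HH(0,4)=-(b-a)^3(2a+b)$.
\end{exam}

\begin{exam}
Let $\alpha=\mathrm{e}-2=[0;1,2,1,1,4,\ldots]$, $\rho=1/2$ and $m=0$. For $n=16$ and $n=17$ we have $k=4$, $p/q=5/7$, $p'/q'=8/11$ and $\eta\approx0.028$. As $u_{16}\approx0.993>1-\eta$, parts (a) and (b) give
$$
\HH(0,16)=-(b-a)^{15}(2a+5b),\qquad \HH(0,17)=(b-a)^{16}(3a+8b).
$$
\end{exam}

The argument also gives the rank of every rectangular Hankel matrix, in any characteristic.

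\begin{cor}
Let $a\neq b$ be elements of a field, let $M\geq1$, and put $E=\{J_0,\ldots,J_{M-1}\}$. The matrix $[x_{m+i+j}]_{0\leq i<M,\,0\leq j<n}$ has rank $\#E-1$ if $\lambda_j=0$ for all $j\notin E$, and rank $\#E$ otherwise.
\end{cor}

\begin{proof}
The rank is that of the vectors $R_j$, $j\in E$, from the proof of Proposition \ref{prop:perm}. Since $c\neq0$, the matrix $B$ is invertible. By \eqref{eq:relation}, the relation $\sum_j\lambda_jR_j=0$ is nontrivial, and every linear relation among $R_0,\ldots,R_n$ is a multiple of it.
\end{proof}

\section{Vanishing and non-vanishing of the determinants}\label{sec:vanishing}

\subsection{The number of nonzero determinants}

Theorem \ref{thm:main} shows that nonzero determinants are rare, whether we fix the order or the shift. For related results on the continued fractions of real numbers with Sturmian digits, see Bugeaud and Laurent \cite{BL}.

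\begin{prop}\label{prop:count}
The following holds for every Sturmian sequence.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n\notin\{q,q',q+q'-1\}$, then the set $\{m\geq0:\HH(m,n)\neq0\}$ has density $4\eta$.
\item For all $m,k\geq0$ there are at most $8$ integers $n\in[q_k,q_{k+1})$ with $\HH(m,n)\neq0$. In particular, for $X\geq 2$,
$$\#\{n\leq X:\HH(m,n)\neq0\}=O(\log X)$$
with an absolute constant.
\end{enumerate}
\end{prop}

\begin{proof}
Under the assumption of (a), the determinant is nonzero exactly under the four conditions in \eqref{eq:table}. Each of them places $u_0$ in an arc of length $\eta$. The arcs are disjoint, because $0<t<q<n$ and so the four values of $\nu$ differ. The claim follows from the equidistribution of $(m\alpha)_{m\geq0}$ modulo $1$.

In (b), the numbers $u_i$, $q$ and $\eta$ do not depend on $n$. By (S), at most one $i\in[q_k-1,q_{k+1}-1]$ satisfies $u_i<\eta$, and at most one satisfies $u_i>1-\eta$. So the first two cases of Theorem \ref{thm:main} account for at most four values of $n$. We also set aside $n=q_k$ and $n=q_{k+1}-1$.

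Put $Q_s=q_{k-1}+sq_k$ and $\eta_s=\delta_{k-1}-s\eta$. By the last two cases of the theorem, any other $n$ with $\HH(m,n)\neq 0$ equals $Q_s$ or $Q_s-1$, where $1\leq s<d_{k+1}$ and
$$
u_j:=\min_{0\leq i<Q_s}u_i>\eta_s.
$$
It suffices to show that at most one $s$ has this property. The points $u_0,\ldots,u_{Q_s-1}$ cut the circle into arcs of length at most $\eta_{s-1}=\eta_s+\eta$. This is Lemma \ref{lem:three} for the order $Q_s-1$, and is trivial if $Q_s=1$. Hence $u_j<\eta_s+\eta$. Moreover, $j<q$, since otherwise $u_j>\eta_s>\eta$ would give $u_{j-q}=u_j-\eta<u_j$. Therefore
$$
\eta_s<\min_{0\leq i<q}u_i<\eta_s+\eta,
$$
and this determines $s$.
\end{proof}

\subsection{Codings of rotations with rational endpoints}

In the rest of the section, $\alpha$ is any irrational number, $\rho$ is any real number, and $\varphi\colon\Z\to\Z$ has period $N\geq2$. We put $h_i=\lfloor i\alpha+\rho\rfloor$ and $v_i=\varphi(h_i)$, and fix the constants
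$$
A=16N,\qquad R=\lceil16\pi^4(N+8)^2\rceil,\qquad \varepsilon_N=\frac{1}{20A^{R+1}}.
$$
We make no attempt to optimize them.

Let $I=[y,y+\ell)$ with $0<\ell<1$. We say that \emph{column $j$ lies in $I$} if $-j\alpha\in I+\Z$, and that \emph{row $i$ lies in $I$} if $i\alpha+\rho\in I+\Z$. Let $D_n(I)$ be the number of columns $0\leq j<n$ lying in $I$, minus the number of rows $0\leq i<n$ lying in $I$.

Our aim is to find a short interval on which $D_n$ is large and positive. The first lemma rests on Hecke's telescoping argument \cite{H} for intervals of bounded remainder.

\begin{lem}\label{lem:remainder}
If $I$ has length $\delta_k$, where $k\geq0$, then $|D_n(I)|\leq6$ for all $n\geq1$.
\end{lem}

\begin{proof}
Write $p=p_k$, $q=q_k$, and let
$$
G(x)=\sum_{l=0}^{q-1}\lfloor x+l\alpha\rfloor-qx.
$$
By Hermite's identity, $\sum_{l=0}^{q-1}\lfloor x+lp/q\rfloor-\lfloor qx\rfloor$ does not depend on $x$. Since $|l\alpha-lp/q|<1/q$ for $0\leq l<q$, the values of $G$ lie in an interval of length $3$. Now
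$$
\sum_{i=0}^{n-1}\bigl(\lfloor x+(i+q)\alpha\rfloor-\lfloor x+i\alpha\rfloor-p\bigr)=n(q\alpha-p)+G(x+n\alpha)-G(x).
$$
The left-hand side is $(-1)^k$ times the number of $i<n$ such that $x+i\alpha$ lies modulo $1$ in $[-\delta_k,0)$ for $k$ even, or in $[0,\delta_k)$ for $k$ odd. As $x$ is arbitrary, the number of visits of any $n$ consecutive points of an orbit to $I+\Z$ is within $3$ of $n\delta_k$. This applies to both the rows and the columns.
\end{proof}

The second lemma is a mean square computation of a type that is standard in the theory of irregularities of distribution; compare \cite{D}. Each of $R$ consecutive convergents contributes at least a fixed amount.

\begin{lem}\label{lem:excess}
Let $k\geq2$ and $X=10q_{k+R+2}$. There exist an integer $n\in[X,2X)$ and a half-open interval $I$ of length at most $\delta_k$ such that $D_n(I)\geq N+2$.
\end{lem}

\begin{proof}
By Parseval's identity,
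\begin{equation}\label{eq:parseval}
\int_0^1D_n\bigl([y,y+\ell)\bigr)^2\,dy=\sum_{f\in\Z\setminus\{0\}}\frac{\sin^2(\pi f\ell)}{\pi^2f^2}\,|S_n(f)|^2,
\end{equation}
where
$$
S_n(f)=\sum_{j=0}^{n-1}\bigl(e^{-2\pi\mathrm{i}fj\alpha}-e^{2\pi\mathrm{i}f(j\alpha+\rho)}\bigr).
$$
Put $\psi=\pi f(\rho-\alpha)$. Summing the two geometric progressions, we get
$$
|S_n(f)|=\frac{|2\sin(\pi nf\alpha)\sin(\pi nf\alpha+\psi)|}{|\sin(\pi f\alpha)|}
\geq\frac{|\cos\psi-\cos(2\pi nf\alpha+\psi)|}{\pi\|f\alpha\|}.
$$

Let $f=q_s$ with $k+2\leq s\leq k+R+1$. By \eqref{eq:cf},
$$
\|f\alpha\|=\delta_s<\tfrac14,\qquad X\delta_s>5,\qquad f\delta_s<1,\qquad f\delta_k>1.
$$
The square of the last numerator equals
$$
\cos^2\psi+\tfrac12-2\cos\psi\cos(2\pi nf\alpha+\psi)+\tfrac12\cos(4\pi nf\alpha+2\psi).
$$
The mean of $e^{2\pi\mathrm{i}n\beta}$ over $X$ consecutive integers $n$ has modulus at most $1/(2X\|\beta\|)$. Hence the mean of this square over $X\leq n<2X$ is at least
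$$
\frac12-\frac{1}{X\delta_s}-\frac{1}{8X\delta_s}>\frac14.
$$
Also, the mean of $\sin^2(\pi f\ell)$ over $0<\ell<\delta_k$ is at least $\frac12-\frac1{4\pi f\delta_k}>\frac14$. So the mean over $n$ and $\ell$ of the term $f=q_s$ in \eqref{eq:parseval} exceeds
$$
\frac{1}{16\pi^4f^2\delta_s^2}>\frac1{16\pi^4}.
$$

There are $R$ such terms, and all the other terms are nonnegative. Consequently, for some $n\in[X,2X)$, $\ell\in(0,\delta_k)$ and $y$ we have $|D_n([y,y+\ell))|\geq N+8$. If this value of $D_n$ is positive, we take $I=[y,y+\ell)$. If it is negative, we take $I=[y+\ell,y+\delta_k)$ and apply Lemma \ref{lem:remainder} to $[y,y+\delta_k)$.
\end{proof}

An excess of columns forces a linear relation among them.

\begin{prop}\label{prop:kernel}
There is a constant $C$, depending only on $N$ and $\varphi$, with the following property. For infinitely many $n$ there exist integers $c_0,\ldots,c_{n-1}$, not all zero, such that
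\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sum_{j}c_jv_{i+j}=0$ for all $0\leq i<(1+\varepsilon_N)n$;
\item $\sum_j|c_j|\leq C$;
\item any two indices $j$ with $c_j\neq0$ differ by at least $\varepsilon_Nn$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $d_{k+1}\geq A$ for infinitely many $k$. For such a $k$ put $T=Nq_k$, and call $i$ \emph{exceptional} if $h_{i+q_k}-h_i\neq p_k$. This happens when $\{i\alpha+\rho\}$ lies in a certain half-open interval of length $\delta_k$. By (S), exceptional indices differ by at least $q_{k+1}\geq16T$. So at least one of the intervals $[0,4T)$ and $[4T,16T)$ contains none of them.

If none of $i,\ldots,i+T-1$ is exceptional, then $h_{i+T}=h_i+Np_k$, and thus $v_{i+T}=v_i$. We conclude that
$$
v_{i+T}-v_i=0\quad(0\leq i\leq3T)\qquad\text{or}\qquad v_{i+5T}-v_{i+4T}=0\quad(0\leq i\leq11T).
$$
These relations satisfy (a)--(c) with $n=T+1$ and $n=5T+1$, respectively.

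Now suppose that $d_{k+1}<A$ for all large $k$, so that $q_{k+1}\leq Aq_k$ for these $k$. For each large $k$ take $n$ and $I$ from Lemma \ref{lem:excess}. Then $n$ tends to infinity with $k$, and
$$
\varepsilon_Nn<20\varepsilon_Nq_{k+R+2}\leq q_{k+1}.
$$
Let $E$ be the set of columns $0\leq j<n$ lying in $I$, and let $F$ be the set of rows $0\leq i<n+q_{k+1}$ lying in $I$. By (S), the elements of $E$ differ by at least $q_{k+1}>\varepsilon_Nn$, so $\#E\leq1+1/\varepsilon_N$. By (S) again, at most one element of $F$ is greater than or equal to $n$. Hence
$$
\#E\geq\#F+N+1.
$$

For $j\in E$ let $e_j$ be the integer with $e_j-j\alpha\in I$. We put $c_j=0$ for $j\notin E$, and impose the following conditions on the remaining $c_j$:
\begin{equation}\label{eq:system}
\sum_{\substack{j\in E\\ e_j\equiv s\ (\mathrm{mod}\ N)}}c_j=0\quad(0\leq s<N),\qquad\quad \sum_{j\in E}c_jv_{i+j}=0\quad(i\in F).
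\end{equation}
There are more unknowns than equations, so a nonzero integer solution exists. The size and the coefficients of this system are bounded in terms of $N$ and $\varphi$. Only finitely many systems can therefore occur, and the solution can be chosen to satisfy (b). We have already checked (c).

It remains to verify (a) for a row $i$ that does not lie in $I$. For such an $i$, the function $z\mapsto\lfloor i\alpha+\rho-z\rfloor$ has no discontinuity in $I$, so it takes a constant value $\kappa_i$ there. Thus for $j\in E$ we have
$$
h_{i+j}=\lfloor i\alpha+\rho-(e_j-j\alpha)\rfloor+e_j=\kappa_i+e_j.
$$
So $v_{i+j}$ depends on $j\in E$ only through $e_j\bmod N$, and the first group of equations in \eqref{eq:system} gives $\sum_jc_jv_{i+j}=0$.
\end{proof}

\begin{thm}\label{thm:exponent}
Let $\alpha$ be irrational, let $\rho\in\R$, and let $v_i=\varphi(\lfloor i\alpha+\rho\rfloor)$, where $\varphi\colon\Z\to\Z$ has period $N\geq2$.
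\begin{enumerate}[label=\textup{(\alph*)}]
\item There are infinitely many $n$ such that
$$\det[v_{i+j}]_{0\leq i,j<n'}=0\qquad\text{for all } n\leq n'\leq(1+\varepsilon_N)n.$$
\item Let $g\geq2$ be an integer, and suppose that $\varphi$ is nonconstant with values in $\{0,\ldots,g-1\}$. Then the number $\xi=\sum_{i\geq0}v_ig^{-i-1}$ is irrational and
$$\mu(\xi)\geq2+\varepsilon_N.$$
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:kernel}, the first $n$ columns of each matrix in (a) are linearly dependent.

For (b), write $v_i=\Phi((i\alpha+\rho)/N)$, where $\Phi(y)=\varphi(\lfloor Ny\rfloor)$ is a nonconstant, right-continuous step function on $\R/\Z$. Suppose that $(v_i)$ is eventually periodic with period $T$. Every orbit of the rotation by $\alpha/N$ is dense, so $\Phi(y+T\alpha/N)=\Phi(y)$ for all $y$. The finite nonempty set of discontinuities of $\Phi$ is then invariant under an irrational rotation, which is impossible. Hence $\xi$ is irrational.

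Take $n$ and $c_j$ as in Proposition \ref{prop:kernel}, and put $Q=\sum_jc_jg^j$. Then $|Q|\leq Cg^n$. By parts (b) and (c) of the proposition, for large $n$ the highest nonzero term of $Q$ exceeds the sum of the others in absolute value, so $Q\neq0$. Since $g^j\xi\equiv\sum_{i\geq0}v_{i+j}g^{-i-1}\pmod1$, part (a) of the proposition provides an integer $P$ such that
$$
|Q\xi-P|=\Bigl|\sum_{i\geq(1+\varepsilon_N)n}g^{-i-1}\sum_jc_jv_{i+j}\Bigr|\leq Cg^{-(1+\varepsilon_N)n}\leq C^{2+\varepsilon_N}|Q|^{-1-\varepsilon_N}.
$$
As $n$ grows, $|Q\xi-P|$ tends to $0$. Because $\xi$ is irrational, we obtain infinitely many distinct fractions $P/Q$, and therefore $\mu(\xi)\geq2+\varepsilon_N$.
\end{proof}

In particular, the number whose $i$th digit in base $g$ is $\lfloor i\alpha\rfloor\bmod g$ is not badly approximable for any irrational $\alpha$. Likewise, since $\mu(\mathrm{e})=2$, no expansion of the fractional part of $\mathrm{e}$ in an integer base is of the form \eqref{eq:v}.

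\section{Further questions and problems}\label{sec:questions}

The proof of Proposition \ref{prop:kernel} uses the rationality of the endpoints to limit the first group of equations in \eqref{eq:system} to a fixed number $N$. We do not know whether this assumption is needed, even for two intervals.

\begin{ques}
Let $\alpha$ be irrational, $\rho\in\R$ and $0<\beta<1$. Does the number with binary digits $[\{i\alpha+\rho\}<\beta]$ always have irrationality exponent greater than $2$?
\end{ques}

Our constant $\varepsilon_N$ is extremely small, and the true bound is probably much better.

\begin{prob}
For given $N$, determine the infimum of $\mu(\xi)$ over all numbers $\xi$ in Theorem \ref{thm:exponent}. Does it tend to $2$ as $N\to\infty$?
\end{prob}

Finally, Theorem \ref{thm:main} depends on the fact that the factors of length $n$ of a Sturmian sequence satisfy only one linear relation. This is no longer true for sequences of higher complexity.

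\begin{prob}
Evaluate the Hankel determinants of the sequence $\bigl((-1)^{\lfloor i\alpha+\rho\rfloor}\bigr)_{i\geq0}$.
\end{prob}

\end{document}
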